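\documentclass[pra,amssymb,amsmath,onecolumn]{revtex4-1}

\usepackage{amsthm,braket}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Nonlocal subspaces of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subspace of $n$ qubits is nonlocal if all of its states violate one
Bell inequality equally under the same measurements, and maximally
nonlocal if they reach the algebraic maximum. Stabilizer constructions
give maximally nonlocal subspaces that fill at most $1/8$ of the Hilbert
space, and genuinely entangled subspaces of dimension at most
$2^{n-\Theta(\sqrt n)}$. We remove both limitations. A maximally nonlocal
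subspace can fill all but an exponentially small fraction of the Hilbert
space. For every even $n\ge4$, a Bell inequality with four binary settings
per party self-tests a genuinely entangled subspace of dimension
$2^{n-2}-1$. We prove that no Bell inequality self-tests a genuinely
entangled subspace, together with its measurements, beyond dimension
$2^{n-2}$. For all large $n$, even or odd, this bound is attained up to a
factor $1-o(1)$ by subspaces that are also maximally nonlocal.
\end{abstract}

\maketitle

\section{Introduction}

The violation of a Bell inequality shows that observed correlations have
no local explanation \cite{bell,brunner}. A maximal violation can do more:
it can identify the state and the measurements that produced it, up to
local isometries. This is called self-testing \cite{MY,SB}.

Shenoy and Srikanth \cite{SS} considered Bell inequalities that are
violated equally by all states of a subspace. From degenerate sums of
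stabilizer operators they built \textit{maximally nonlocal subspaces}
(MNS), on which the violation is the algebraic maximum, and they proposed
using them to certify a subspace. Baccari \textit{et al.} \cite{BASA} made
subspace certification device-independent and self-tested the five-qubit
and toric codes. Further stabilizer codes and scenarios are treated in
Refs.~\cite{KH,vallee,froes}. Outside the stabilizer formalism, Fr\'erot
and Ac\'in \cite{FA} self-tested the space of many-body singlets, which is
not genuinely entangled.

Following Ref.~\cite{BASA}, Makuta and Augusiak \cite{MA21} asked for the
largest dimension $D(n)$ of a genuinely entangled subspace of $n$ qubits
that can be self-tested by a Bell inequality. They showed that within the
stabilizer formalism the answer is
\begin{equation}
2^{n-k(n)},\qquad k(n)=\left\lceil\tfrac12\left(1+\sqrt{8n-7}\right)\right\rceil ,
\label{eq:MA}
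\end{equation}
a vanishing fraction of the Hilbert space. They later proved that all
genuinely entangled stabilizer subspaces are multipartite fully nonlocal
\cite{MA23}. As far as we know, Eq.~(\ref{eq:MA}) is the best lower bound
on $D(n)$ to date.

Here we drop the restriction to stabilizer subspaces. We show that an MNS
can fill a fraction $1-(7/8)^{\lfloor n/3\rfloor}$ of the Hilbert space.
Our main result is
\begin{equation}
\begin{aligned}
2^{n-2}-1&\le D(n)\le 2^{n-2} &&(n\ge4\text{ even}),\\
\Big(1-O\big(\sqrt{\log n/n}\big)\Big)\,2^{n-2}&\le D(n)\le 2^{n-2} &&(n\text{ odd}).
\end{aligned}
\label{eq:main}
\end{equation}
For $n=6$, $10$ and $20$, the certified dimension rises from $4$, $32$ and
$8192$ to $15$, $255$ and $262143$. At a vanishing relative cost in
dimension, the certified subspace can also be made an MNS. Self-testing is
meant throughout in the usual sense, which includes the measurements.

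The construction for even $n$ starts from the $[[n,n-2,2]]$ code, which is
easy to self-test but contains large families of biseparable states. A
small nonlinear twist leaves only finitely many of them, and one more
linear constraint removes those. The main step is to prove that the Bell
inequality can be twisted along with the code.

The article is organized as follows. Section~\ref{sec:def} gives the
definitions, and Section~\ref{sec:round} recalls what stabilizer methods
provide. Section~\ref{sec:ghz} constructs an MNS of almost full dimension.
Section~\ref{sec:qec} develops the Bell inequalities for twisted codes.
Section~\ref{sec:app} applies them to subspace certification and proves
Eq.~(\ref{eq:main}). Section~\ref{sec:conclu} concludes.

\section{Nonlocal subspaces\label{sec:def}}

Each of $n$ parties has finitely many $\pm1$-valued observables
$A^{(j)}_u$. A \textit{Bell operator} $\cB$ is a real linear combination
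of products that contain at most one observable of each party. A
\textit{strategy} consists of such observables on Hilbert spaces $\cH_j$
of any dimension, together with a unit vector in
$\cH_1\otimes\cdots\otimes\cH_n\otimes\cH_E$, where $\cH_E$ is an
environment. The supremum of $\langle\cB\rangle$ over all strategies is
denoted $\beta_Q$.

The \textit{reference measurements} are qubit observables
$\sigma_u=u\cdot(X,Y,Z)$, one unit vector $u$ for each setting. Below, $V$
is a subspace of $(\mathbb{C}^2)^{\otimes n}$ with projector $P_V$.

\begin{defn}[Nonlocal subspace, MNS \cite{SS}]
$V$ is nonlocal if, for one Bell operator and one choice of reference
measurements, all states in $V$ give the same value, and this value
exceeds the local bound. It is an MNS if the value is the algebraic
maximum.
\end{defn}

For an MNS we write the Bell expression as a sum of probabilities of
events, so that the algebraic maximum is the number of terms. The sums of
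correlators in Ref.~\cite{SS} take this form after a shift and a
rescaling.

\begin{defn}[Self-tested subspace]\label{def:st}
$\cB$ self-tests $V$ if the following hold.
(i) With the reference measurements, every state in $V$ attains $\beta_Q$.
(ii) For every strategy attaining $\beta_Q$, with state $\psi$, there are
isometries $W_j:\cH_j\to\mathbb{C}^2\otimes\cH_j'$ such that
$W=W_1\otimes\cdots\otimes W_n\otimes 1_E$ satisfies
\begin{equation}
W\psi\in V\otimes\cH',\qquad WA^{(j)}_u\psi=\sigma^{(j)}_uW\psi
\quad\text{for all }j,u,
\end{equation}
where $\cH'=\cH_1'\otimes\cdots\otimes\cH_n'\otimes\cH_E$.
\end{defn}

This is the notion of Ref.~\cite{BASA} with the standard condition on
measurements \cite{SB} added. A subspace is \textit{genuinely entangled}
if none of its nonzero vectors is a product across any bipartition of the
parties \cite{DA}. We let $D(n)$ be the largest dimension of a genuinely
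entangled subspace that is self-tested in the sense of
Definition~\ref{def:st}.

\section{Stabilizer subspaces and Bell inequalities: a roundup\label{sec:round}}

The Bell operators of Ref.~\cite{SS} are sums of elements of a stabilizer
group. If these elements generate a group of rank $r$, the MNS has
dimension $2^{n-r}$.

A violation requires $r\ge3$. To see this, suppose that all nontrivial
terms are among $g$, $g'$ and $gg'$. If $g$ and $g'$ anticommute at some
site, the three operators carry three different Pauli letters there. The
classical values of these letters can then be chosen to make every term
$+1$. If $g$ and $g'$ commute at every site, they stabilize a product
state. In neither case is there a violation. Hence an MNS of this kind has
dimension at most $2^{n-3}$.

Our starting point will be a different family of codes. A set
$C\subset\{0,1\}^n$ that is closed under complementation $z\mapsto\bar z$
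and has minimum distance at least two defines the error-detecting code
\begin{equation}
V_0=\operatorname{span}\{\ket z+\ket{\bar z}:z\in C\},\qquad \dim V_0=|C|/2,
\label{eq:V0}
\end{equation}
of Smolin, Smith and Wehner \cite{SSW}. For even $n$, the strings of even
weight give the $[[n,n-2,2]]$ code \cite{rains}. Its maximally mixed state
is a generalized Smolin state, which is known to violate a CHSH-type
inequality maximally \cite{AH}. However, a quarter of this code consists
of states $(\ket{00}+\ket{11})\otimes\ket\phi$. No genuinely entangled
subspace of it can therefore exceed dimension $3\cdot2^{n-4}$, and we
shall have to deform it.

\section{Bell degeneracy via GHZ tests\label{sec:ghz}}

An MNS becomes much larger if the parties need to pass only one of several
GHZ tests \cite{GHZ,mermin}.

\begin{thm}\label{thm:mns}
For every integer $1\le L\le n/3$ there is an MNS of dimension
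$\big(1-(7/8)^L\big)2^n$, with reference measurements $X$ and $Z$.
\end{thm}

\begin{proof}
Choose $L$ disjoint triples $\tau$ of parties. On each triple, let
$s_{\tau,0},\dots,s_{\tau,3}$ be the four operators
\[
XXX,\quad -XZZ,\quad -ZXZ,\quad -ZZX,
\]
with $X$ and $Z$ replaced by the two observables of the respective party.
Put
\begin{equation}
N=\prod_\tau\sum_{i=0}^3\frac{1-s_{\tau,i}}2
=\sum_{\mathbf i\in\{0,1,2,3\}^L}e_{\mathbf i},\qquad
e_{\mathbf i}=\prod_\tau\frac{1-s_{\tau,i_\tau}}2 .
\label{eq:N}
\end{equation}
Each $e_{\mathbf i}$ is a projection. The Bell operator
$\cB=\sum_{\mathbf i}(1-e_{\mathbf i})=4^L-N$ thus has algebraic maximum
$4^L$.

In a deterministic local model, the four values $s_{\tau,i}$ multiply to
$-1$. Every factor of $N$ is then at least $1$, so
$\langle\cB\rangle\le4^L-1$.

With the reference measurements, the four operators stabilize a unique
three-qubit state. Every factor of $N$ is then positive semidefinite of
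rank $7$. So $N$ has rank $7^L2^{n-3L}$, and $\cB=4^L$ on its kernel.
\end{proof}

The relative violation is small, and this cannot be avoided. If an MNS
fills a fraction $1-\eta$ of the Hilbert space, the maximally mixed state,
which is local, reaches at least $1-\eta$ times the algebraic maximum.

\section{Bell degeneracy for error-detecting codes\label{sec:qec}}

\subsection{Certificates}

In this section all reference measurements lie in the $X$--$Z$ plane:
$\sigma_\varphi=\cos\varphi\,X+\sin\varphi\,Z$. Party $j$ has a finite set
$\Phi_j\subset[0,\pi/2)$ of angles that contains $0$ and $\pi/4$. Each
$\varphi\in\Phi_j$ provides two settings, $\varphi$ and
$\varphi'=\varphi+\pi/2$.

Let $\cA_j$ be the complex $*$-algebra generated by Hermitian symbols
$A^{(j)}_\varphi$, one for each setting, subject only to
$(A^{(j)}_\varphi)^2=1$. Let $\cA=\bigotimes_j\cA_j$. An inequality between
elements of $\cA$ means that it holds in every Hilbert space
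representation. The norm $\|p\|$ is the supremum over representations, and
it is finite.

The reference measurements define a homomorphism $\pi$ from $\cA$ onto the
$2^n\times2^n$ matrices. Its kernel $J$ is generated by the kernels $J_j$
of the local maps $\cA_j\to M_2(\mathbb{C})$. We write $J^2$ for the span
of products of two elements of $J$. For a subspace $V$ put
\begin{equation}
I_V=\{p\in\cA:\pi(p)V=0\},\qquad
I_V^{(2)}=\operatorname{span}\{p^\dagger q:p,q\in I_V\}.
\end{equation}
Then $I_V$ is a left ideal, $J\subset I_V$ and $J^2\subset I_V^{(2)}$.
Elements of $I_V$ are the nullifiers from which Bell inequalities are
built in the sum-of-squares method of Ref.~\cite{BSB}.

For $H\ge0$, let $\cL(H)$ be the set of $p\in\cA$ such that
$p^\dagger p\le\kappa H$ for some $\kappa>0$. It is a left ideal, since
$(ap)^\dagger(ap)\le\|a\|^2p^\dagger p$ and
$(p+q)^\dagger(p+q)\le2p^\dagger p+2q^\dagger q$.

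\begin{defn}[Certificate]
A Bell operator $H$ is a certificate for $V$ if $H\ge0$, $\pi(H)V=0$ and
$I_V\subset\cL(H)$.
\end{defn}

A left ideal of a full matrix algebra consists of all matrices that
annihilate its common kernel. This gives the following criterion:
\begin{equation}
\text{if }J\subset\cL(H)\text{ and the common kernel of }\pi(\cL(H))
\text{ lies in }V,\text{ then }I_V\subset\cL(H).
\label{eq:crit}
\end{equation}

\begin{lem}\label{lem:cert}
Let $H$ be a certificate for $V\ne0$.
(a) The Bell operator $-H$ self-tests $V$, with $\beta_Q=0$, and its local
bound is negative. In particular, $V$ is a nonlocal subspace.
(b) If $N$ is a sum of Bell operators that are projections in $\cA$, then
$H+N$ is a certificate for $V\cap\ker\pi(N)$.
\end{lem}

\begin{proof}
(a) Since $H\ge0$ and $\pi(H)V=0$, we have $\beta_Q=0$, and every state in
$V$ attains it. If a strategy has $\langle H\rangle=0$, then $p\psi=0$ for
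all $p\in I_V$.

Let $\cH_j^0\subset\cH_j$ be the subspace annihilated by $J_j$. It is
invariant under $\cA_j$ because $J_j$ is a two-sided ideal. Since
$J_j\psi=0$ for all $j$, we have
$\psi\in\cH_1^0\otimes\cdots\otimes\cH_n^0\otimes\cH_E$. On $\cH_j^0$ the
algebra $\cA_j$ acts through $M_2(\mathbb{C})$. Hence there is a unitary
$\cH_j^0\to\mathbb{C}^2\otimes\cH_j'$ taking $A_\varphi^{(j)}$ to
$\sigma_\varphi\otimes1$. Extend it to an isometry $W_j$ on $\cH_j$,
enlarging $\cH_j'$ if necessary. Taking $p$ with $\pi(p)=1-P_V$ gives
$W\psi\in V\otimes\cH'$.

A deterministic strategy does not annihilate the anticommutator
$\{A^{(1)}_0,A^{(1)}_{\pi/2}\}\in J$. So each of these finitely many
strategies has $\langle H\rangle>0$.

(b) The ideal $\cL(H+N)$ contains $I_V$ and every projection in the sum
$N$. Now apply (\ref{eq:crit}).
\end{proof}

\subsection{Self-complementary codes}

Partition the qubits into blocks. Let $C\subset\{0,1\}^n$ be a nonempty
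set with these properties:
\begin{itemize}
\item[(C1)] $C$ is closed under complementation;
\item[(C2)] no two strings of $C$ differ in exactly one bit;
\item[(C3)] whether $z\in C$ depends only on the parities of $z$ on the blocks.
\end{itemize}
Let $\chi$ be the projector onto $\operatorname{span}\{\ket z:z\in C\}$.
The code $V_0$ of Eq.~(\ref{eq:V0}) is the kernel of
\begin{equation}
h_0=(1-X^{\otimes n})+2(1-\chi).
\end{equation}
Fix a site $j$ and write
$\chi=\ket0\!\bra0_j\otimes\chi_0+\ket1\!\bra1_j\otimes\chi_1$. By (C2),
$\chi_0\chi_1=0$. Define, on the other sites, $R=\chi_0+\chi_1$,
$M_Z=\chi_0-\chi_1$ and $M_X=X^{\otimes(n-1)}$. Then
\begin{equation}
h_0=(3-R)-X_jM_X-Z_jM_Z,\qquad M_X^2=1,\qquad M_Z^2=R=R^2 .
\label{eq:h0}
\end{equation}
We have $Z_jM_Z\ket z=\ket z$ exactly when $z\in C$. Therefore $V_0$ is the
common kernel of $X_j-M_X$ and $Z_j-M_Z$.

Let $h$ be any operator in the real span of $\{1,X,Z\}^{\otimes n}$. Expand
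it in $1,\sigma_\varphi,\sigma_{\varphi'}$ at site $j$ and in $1,X,Z$ at
all other sites. Replace each reference observable by the corresponding
generator of $\cA$, and call the resulting Bell operator $h[j,\varphi]$.
Then $\pi(h[j,\varphi])=h$. Rotating the settings of a single party in
this way follows Refs.~\cite{BASTA,BASA}. We sum over all choices:
\begin{equation}
H(h)=\sum_{j=1}^n\sum_{\varphi\in\Phi_j}h[j,\varphi].
\end{equation}

\begin{lem}\label{lem:base}
$H_0=H(h_0)$ is a certificate for $V_0$.
\end{lem}

\begin{proof}
Fix $j$ and drop the superscript $(j)$. Let
$\tilde M_X,\tilde M_Z,\tilde R\in\cA$ be obtained from $M_X,M_Z,R$ by the
replacements $X_i\to A_0^{(i)}$ and $Z_i\to A_{\pi/2}^{(i)}$. The last two
are polynomials in commuting involutions, so
$\tilde M_Z^2=\tilde R=\tilde R^2$ still holds, as does $\tilde M_X^2=1$.

Put $\tilde M_\varphi=\cos\varphi\,\tilde M_X+\sin\varphi\,\tilde M_Z$. Then
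$\tilde M_\varphi^2+\tilde M_{\varphi'}^2=1+\tilde R$, and
Eq.~(\ref{eq:h0}) gives
\begin{equation}
h_0[j,\varphi]=\tfrac12(A_\varphi-\tilde M_\varphi)^2
+\tfrac12(A_{\varphi'}-\tilde M_{\varphi'})^2+\tfrac32(1-\tilde R).
\end{equation}
Thus $H_0\ge0$, and $\cL=\cL(H_0)$ contains $A_\varphi-\tilde M_\varphi$ for
every setting $\varphi$ of party $j$. It therefore contains
\[
r_\varphi=A_\varphi-\cos\varphi\,A_0-\sin\varphi\,A_{\pi/2}.
\]

If $r\in\cL\cap\cA_j$, then
$rA_\varphi=r(A_\varphi-\tilde M_\varphi)+\tilde M_\varphi r\in\cL$. So
$\cL\cap\cA_j$ is a two-sided ideal of $\cA_j$. Modulo the two-sided ideal
generated by the $r_\varphi$, the algebra $\cA_j$ is generated by $A_0$ and
$A_{\pi/2}$, and $A_{\pi/4}^2=1$ forces these to anticommute. The quotient
has dimension at most four. Since every $r_\varphi$ lies in $J_j$, which
has codimension four, the $r_\varphi$ generate $J_j$. Hence
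$J_j\subset\cL$ for every $j$, and $J\subset\cL$.

Finally, $\pi(\cL)$ contains $X_j-M_X$ and $Z_j-M_Z$, whose common kernel
is $V_0$. Apply (\ref{eq:crit}).
\end{proof}

\subsection{Twisted codes}

Let $\ket y$, $y\in\{\pm1\}^n$, be the product eigenbasis of the operators
$Y_j$, with phases chosen so that $X\ket{\pm1}=\ket{\mp1}$ on each qubit.
For each block $B$, pick one string from every pair
$\{y,-y\}\subset\{\pm1\}^B$ and number the chosen strings
$\nu=1,2,\dots$. If $y$ has number $\nu$, set $\vartheta_B(\pm y)=\pm2^\nu$.
Let $\vartheta(y)=\sum_B\vartheta_B(y_B)$. For real $t$ define
\begin{equation}
U_t\ket y=e^{it\vartheta(y)}\ket y,\qquad V_t=U_tV_0,\qquad
h_t=U_th_0U_t^\dagger .
\end{equation}
Note that $U_t$ is a tensor product over the blocks. The first point is
that the structure of Eq.~(\ref{eq:h0}) survives the twist.

\begin{lem}\label{lem:iso}
The operator $h_t$ lies in the real span of $\{1,X,Z\}^{\otimes n}$. At
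each site $j$ it has the form $h_t=K^t-X_jM_X^t-Z_jM_Z^t$, where
$K^t,M_X^t,M_Z^t$ act on the other sites and
\begin{equation}
M_X^t\psi=X_j\psi,\qquad M_Z^t\psi=Z_j\psi\qquad(\psi\in V_t).
\label{eq:iso}
\end{equation}
\end{lem}

\begin{proof}
By (C3), $h_0$ is a combination of tensor products in which each block $B$
carries $1$, $X^{\otimes B}$ or $Z^{\otimes B}$. The last two anticommute
with every $Y_i$, $i\in B$, and they still do so after conjugation by
$U_t$. An operator on $B$ with this property lies in the span of
$\{X,Z\}^{\otimes B}$. As $h_t$ is Hermitian, the first claim follows.

Let $j\in B$ and $F=X_jM_X+Z_jM_Z$. By (C3), $3-R$ acts trivially on $B$,
and $F$ anticommutes with every $Y_i$, $i\in B$. So
$K^t=U_t(3-R)U_t^\dagger$ acts trivially on $B$, and
$F_t=U_tFU_t^\dagger$ has the form $X_jM_X^t+Z_jM_Z^t$.

For $\psi_0\in V_0$ we have
\[
F\psi_0=2\psi_0,\qquad FX_j\psi_0=X_j(X_jM_X-Z_jM_Z)\psi_0=0 .
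\]
Now $U_t^\dagger X_jU_t=\Lambda X_j$, where $\Lambda$ is a polynomial in
the $Y_i$, $i\in B$. Each monomial of $\Lambda$ commutes or anticommutes
with $F$, so $F\Lambda X_j\psi_0=0$. For $\psi=U_t\psi_0$ this gives
$F_t\psi=2\psi$ and $F_tX_j\psi=0$. Consequently
\[
X_jM_X^t\psi=\tfrac12(F_t+X_jF_tX_j)\psi=\psi,\qquad
Z_jM_Z^t\psi=F_t\psi-\psi=\psi . \qedhere
\]
\end{proof}

Put $H_t=H(h_t)$. The next lemma says that $H_t$ vanishes to second order
at the reference strategies, for deviations of the state and of the
measurements alike.

\begin{lem}\label{lem:second}
$H_t\in I_{V_t}^{(2)}$ for all $t$.
\end{lem}

\begin{proof}
It suffices to treat one term $G=h_t[j,\varphi]$. In $G$, each party $i$
uses two generators $a_i,b_i$, whose reference observables anticommute.
Write $b_i=c_i+\delta_i$ with
\[
c_i=\tfrac12(b_i-a_ib_ia_i),\qquad \delta_i=\tfrac12(b_i+a_ib_ia_i)\in J .
\]
Both are Hermitian, and $c_i$ anticommutes with $a_i$. From
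$b_i^2=(a_ib_ia_i)^2=1$ we get $(\delta_i\pm c_i)^2=1$, that is,
\begin{equation}
c_i^2=1-\delta_i^2,\qquad \{c_i,\delta_i\}=0 .
\label{eq:cd}
\end{equation}
Let $\hat G$ be $G$ with every $b_i$ replaced by $c_i$, and let $-m_i$ be
the coefficient of $c_i$ in $\hat G$. The element $m_i$ involves only the
other parties. Expanding in the $\delta_i$,
\begin{equation}
G\equiv\hat G-\sum_i\delta_im_i\pmod{J^2}.
\end{equation}
We show that each term on the right lies in $I_{V_t}^{(2)}$.

Taking a linear combination of the two relations (\ref{eq:iso}) at site
$i$ shows that $\pi(m_i)$ acts on $V_t$ as $\pi(b_i)=\pi(c_i)$ does. So the
Hermitian element $q_i=m_i-c_i$ lies in $I_{V_t}$. Since $m_i$ commutes
with $\delta_i$, Eq.~(\ref{eq:cd}) gives
\[
2\delta_im_i=\delta_iq_i+q_i\delta_i\in I_{V_t}^{(2)} .
\]

Next, $\hat G$ lies in the $*$-subalgebra $\mathcal C$ generated by all
$a_i$ and $c_i$. By Eq.~(\ref{eq:cd}), $\mathcal C$ is spanned modulo $J^2$
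by the $4^n$ products with one factor from $\{1,a_i,c_i,a_ic_i\}$ for each
$i$. The map $\pi$ takes these products to a basis of the matrix algebra.
Hence $\pi$ is onto when restricted to $\mathcal C$, and
$\mathcal C\cap J\subset J^2$. Choose $q\in\mathcal C$ with
$\pi(q)=1-P_{V_t}$. Since $\pi(\hat G)=h_t$ annihilates $V_t$, we have
$\hat G-q^\dagger\hat Gq\in\mathcal C\cap J\subset J^2$. Also
$q^\dagger(\hat Gq)\in I_{V_t}^{(2)}$. So $\hat G\in I_{V_t}^{(2)}$.
\end{proof}

\begin{thm}\label{thm:twist}
Given the blocks, the set $C$ and the angle sets $\Phi_j$, there is
$t_0>0$ such that $H_t$ is a certificate for $V_t$ whenever $|t|<t_0$.
\end{thm}

\begin{proof}
Fix a linear map $s$ from the matrices to $\cA$ with
$\pi\circ s=\mathrm{id}$ and $s(1)=1$, and put $u_t=s(U_t)$. If
$p\in I_{V_t}$, then $pu_t\in I_{V_0}$. By Lemma~\ref{lem:second},
\[
\Gamma_t:=u_t^\dagger H_tu_t-H_0\in I_{V_0}^{(2)} .
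\]
All $\Gamma_t$ lie in one finite-dimensional subspace of $\cA$. They depend
continuously on $t$, and $\Gamma_0=0$.

Choose a real basis $E_1,\dots,E_l$ of the Hermitian elements of
$I_{V_0}^{(2)}$ in that subspace. Each $E_i$ is a finite sum of terms
$p^\dagger q+q^\dagger p$ with $p,q\in I_{V_0}$, and
\[
\pm(p^\dagger q+q^\dagger p)\le p^\dagger p+q^\dagger q .
\]
By Lemma~\ref{lem:base}, there are constants $\kappa_i$ with
$\pm E_i\le\kappa_iH_0$. The coordinates of $\Gamma_t$ in this basis tend
to zero with $t$. So for all small $t$,
\begin{equation}
u_t^\dagger H_tu_t\ge\tfrac12H_0\qquad\text{and}\qquad\|u_t-1\|<1 .
\end{equation}
The second inequality makes $u_t$ invertible in every representation, so
the first gives $H_t\ge0$. For $p\in I_{V_t}$, Lemma~\ref{lem:base} gives a
constant $\kappa$ with
\[
u_t^\dagger p^\dagger p\,u_t\le\kappa H_0\le2\kappa\,u_t^\dagger H_tu_t .
\]
Hence $p^\dagger p\le2\kappa H_t$. Finally, $\pi(H_t)$ is a multiple of
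$h_t$ and so annihilates $V_t$.
\end{proof}

\section{Applications to subspace certification\label{sec:app}}

We first show that the twist leaves few product vectors in the code. From
now on, $t\ne0$ is small enough that $|t\vartheta|<\pi/8$ everywhere.
Amplitudes and supports refer to the $Y$ basis. For a bipartition
$Q|Q^c$, we write strings as $(x,y)$ with $x\in\{\pm1\}^Q$ and
$y\in\{\pm1\}^{Q^c}$, and we put
\[
\Delta(x,y)=\vartheta(x,y)-\vartheta(-x,y).
\]

\begin{lem}\label{lem:prod}
Let $\alpha\otimes\beta\in V_t$ be a nonzero product vector across
$Q|Q^c$.
(a) The supports of $\alpha$ and $\beta$ are closed under negation, and
\begin{equation}
\alpha(-x)/\alpha(x)=\pm e^{-it\Delta(x,y)}\qquad
(x\in\supp\alpha,\ y\in\supp\beta).
\label{eq:ratio}
\end{equation}
(b) If a block $B$ meets $Q$, then $|\supp\beta|\le2^{\,n-|Q\cup B|+1}$.
\end{lem}

\begin{proof}
(a) Vectors in $V_0$ are fixed by $X^{\otimes n}$, and $\vartheta$ is an
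odd function. Therefore
\[
\alpha(-x)\beta(-y)=e^{-2it\vartheta(x,y)}\alpha(x)\beta(y)
\]
for all $x,y$. This shows that both supports are closed under negation.
Dividing the relation at $(x,y)$ by the relation at $(-x,y)$ gives the
square of Eq.~(\ref{eq:ratio}).

(b) The claim is trivial if $B\subset Q$, so assume otherwise. Fix
$x\in\supp\alpha$. Since $|t\Delta|<\pi/4$, Eq.~(\ref{eq:ratio}) shows that
$\Delta(x,\cdot)$ is constant on $\supp\beta$. Fix also the coordinates of
$y$ outside $B$. The only contribution to $\Delta$ that can still vary is
that of $B$, namely
\begin{equation}
\vartheta_B(x_B,y_B)+\vartheta_B(x_B,-y_B),
\label{eq:DB}
\end{equation}
where $x_B$ and $y_B$ are the nonempty parts of $x$ and $y$ in $B$.

If $y_B'\ne\pm y_B$, the four strings $(x_B,\pm y_B)$ and $(x_B,\pm y_B')$
are distinct, and none is the negative of another. They therefore carry
four distinct powers of two. A signed sum of distinct powers of two is
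never zero, so (\ref{eq:DB}) takes different values at $y_B$ and $y_B'$.
Thus at most two values of $y_B$ occur for each of the $2^{n-|Q\cup B|}$
choices outside $B$.
\end{proof}

The remaining product vectors will be removed by requiring orthogonality
to suitable fully product vectors, in the spirit of Ref.~\cite{DA}. Such a
requirement forbids one joint outcome, so Lemma~\ref{lem:cert}(b) adds it
to the Bell inequality.

\subsection{An even number of qubits}

\begin{thm}\label{thm:even}
For every even $n\ge4$ there is a genuinely entangled subspace of
dimension $2^{n-2}-1$ that is self-tested by a Bell inequality with four
binary settings per party.
\end{thm}

\begin{proof}
Take a single block, let $C$ be the set of strings of even weight, and let
$\Phi_j=\{0,\pi/4\}$. Then $\dim V_t=2^{n-2}$. Let $w=\sum_y\ket y$, which
is the product of the $+1$ eigenvectors of the $X_j$. It is not orthogonal
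to $V_0$, and hence not orthogonal to $V_t$ for small $t$. So
$V=V_t\cap w^\perp$ has dimension $2^{n-2}-1$. By Theorem~\ref{thm:twist}
and Lemma~\ref{lem:cert}, for small $t\ne0$ it is self-tested by
\begin{equation}
\cB=-\sum_{j=1}^n\Big(h_t[j,0]+h_t[j,\pi/4]\Big)
-\prod_{j=1}^n\frac{1+A_0^{(j)}}2 .
\label{eq:bell}
\end{equation}

Let $\alpha\otimes\beta\in V_t$ be a nonzero product vector across any
bipartition. Lemma~\ref{lem:prod}, applied to both sides of the
bipartition, gives $\supp\alpha=\{\pm x\}$ and $\supp\beta=\{\pm y\}$. The
number $\Delta(x,y)$ is a signed sum of two distinct powers of two, so
$0<|t\Delta(x,y)|<\pi/4$. By Eq.~(\ref{eq:ratio}), $\alpha(-x)\ne-\alpha(x)$,
and in the same way $\beta(-y)\ne-\beta(y)$. Hence
\[
\braket{w|\alpha\otimes\beta}
=\big(\alpha(x)+\alpha(-x)\big)\big(\beta(y)+\beta(-y)\big)\ne0 .
\]
So $V$ contains no such vector and is genuinely entangled.
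\end{proof}

\subsection{An odd number of qubits}

\begin{thm}\label{thm:odd}
For odd $n\to\infty$ there are self-tested genuinely entangled subspaces of
dimension $\big(1-O(\sqrt{\log n/n})\big)2^{n-2}$.
\end{thm}

\begin{proof}
Let $m$ be the odd integer in $[\log_2n,\log_2n+2)$, and let $2\ell+1$ be
the largest odd integer not exceeding $n/m$. Since $n-(2\ell+1)m$ is even
and nonnegative, the qubits can be split into $2\ell+1$ blocks, each of
odd size at least $m$.

We apply the code of Ref.~\cite{SSW} to the block parities. Let $C$
consist of the strings for which either the number of blocks of odd parity
or the number of blocks of even parity belongs to
$\{\ell-1,\ell-3,\dots\}$. Complementation flips every block parity, which
gives (C1). No two allowed numbers of odd-parity blocks are consecutive,
which gives (C2). Property (C3) is clear. By Pascal's rule,
\begin{equation}
\dim V_t=2^{n-2\ell-1}\sum_{i=0}^{\ell-1}\binom{2\ell}{i}
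=2^{n-2}\left[1-4^{-\ell}\binom{2\ell}{\ell}\right]
\ge2^{n-2}\big(1-\ell^{-1/2}\big).
\end{equation}

Let $\Sigma$ be the set of vectors $\alpha\otimes\beta$ that are products
across some $Q|Q^c$ with $1\le|Q|\le n/2$ and satisfy
$|\supp\beta|\le2^{n-m+1}$. By Lemma~\ref{lem:prod}(b), $\Sigma$ contains
every vector of $V_t$ that is a product across some bipartition. The set
$\Sigma$ does not depend on $t$. It is a finite union of closed algebraic
cones, each of dimension at most
\[
r=2^{(n-1)/2}+2^{n-m+1}=O(2^n/n).
\]

For $\boldsymbol\varphi\in(0,\pi/2)^n$, let $w(\boldsymbol\varphi)$ be the
product of the $+1$ eigenvectors of the $\sigma_{\varphi_j}$. These
vectors span the Hilbert space and depend analytically on
$\boldsymbol\varphi$. So, given finitely many nonzero vectors, some
$w(\boldsymbol\varphi)$ is orthogonal to none of them. Pick one nonzero
vector in each irreducible component of $\Sigma$, and choose $w_1$ in this
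way. Then $\Sigma\cap w_1^\perp$ is a cone of smaller dimension. After at
most $r$ such steps we have product vectors $w_1,w_2,\dots$ such that no
nonzero vector of $\Sigma$ is orthogonal to all of them.

Include the angles of these vectors in the sets $\Phi_j$, and only then
choose $t\ne0$ small enough for Theorem~\ref{thm:twist}. The subspace
$V=V_t\cap\{w_1,w_2,\dots\}^\perp$ is genuinely entangled. It is
self-tested by Lemma~\ref{lem:cert}, applied with the projections
$\prod_j\frac12(1+A^{(j)}_{\varphi_j})$ that correspond to the $w_i$. Its
dimension is at least $\dim V_t-r$, and $\ell=\Theta(n/\log n)$.
\end{proof}

\subsection{Optimality}

The upper bound holds for arbitrary reference directions, coplanar or not,
and for any finite number of settings. The idea is to hand the purifying
system to one party. It is related to the notion of support-preserving
strategies, introduced for pure states in Ref.~\cite{baptista}.

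\begin{thm}\label{thm:upper}
Suppose that $\cB$ self-tests $V$ and that some party has two noncommuting
reference observables. Then $\dim V\le2^{n-2}$. If $V$ is genuinely
entangled, every party has two such observables.
\end{thm}

\begin{proof}
Call that party $1$, and let $d=\dim V$. Purify the maximally mixed state
on $V$ to a vector $\Psi$, using a system $\mathcal R$ of dimension $d$,
and give $\mathcal R$ to party $1$. Let
$\mathcal S\subset\mathbb{C}^2\otimes\mathcal R$ be the support of the
reduced state of party $1$, with projector $\Pi$. The other parties keep
their reference measurements throughout.

\textit{Step 1.} Suppose that Hermitian involutions $b_u$ on $\mathcal S$
attain $\beta_Q$ with the state $\Psi$. Let $O$ be any operator of the
other parties, and let $\tilde O$ be its conjugate by
$W_2\otimes\cdots\otimes W_n$. Definition~\ref{def:st} gives
\[
\braket{b_u\Psi|O|b_v\Psi}=\braket{\sigma_uW\Psi|\tilde O|\sigma_vW\Psi}.
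\]
Adding the same identity with $u$ and $v$ exchanged, we get
$\braket{\Psi|\{b_u,b_v\}O|\Psi}=2(u\cdot v)\braket{\Psi|O|\Psi}$. Since
$O$ is arbitrary and $\Psi$ has full rank on $\mathcal S$,
\begin{equation}
\{b_u,b_v\}=2\,u\cdot v\qquad\text{on }\mathcal S .
\label{eq:anti}
\end{equation}

\textit{Step 2.} The value of $\cB$ on $\Psi$ is an affine function of the
list of operators used by party $1$. It equals $\beta_Q$ for the Hermitian
contractions $a_u=\Pi\sigma_u\Pi$ on $\mathcal S$.

Fix an eigenbasis of each $a_u$. Call an involution \textit{admissible} for
$u$ if it is diagonal in this basis and agrees with $a_u$ on the
eigenvectors of eigenvalue $\pm1$. The list $(a_u)$ is a convex combination
of all lists of admissible involutions, with strictly positive weights.
None of these lists exceeds $\beta_Q$, so all of them attain it.

Suppose that some $a_u$ has an eigenvector $e$ in the chosen basis with
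eigenvalue in $(-1,1)$. Then two admissible lists differ only in the entry
$u$, by $2\ket e\!\bra e$. Let $b_v$ be their common entry for another
setting $v$. Subtracting the two instances of Eq.~(\ref{eq:anti}) gives
$\{\ket e\!\bra e,b_v\}=0$. The expectation value in $e$ gives
$\braket{e|b_v|e}=0$, and acting on $e$ then gives $b_ve=0$. This is
impossible for an involution.

\textit{Step 3.} Every $a_u$ is therefore unitary, which means that
$\mathcal S$ is invariant under every $\sigma_u$. Two noncommuting qubit
observables generate $M_2(\mathbb{C})$, so
$\mathcal S=\mathbb{C}^2\otimes\mathcal R'$ for a subspace
$\mathcal R'\subset\mathcal R$. The reduced state on $\mathcal R$ has full
rank, so $\mathcal R'=\mathcal R$. Hence $\Psi$ has Schmidt rank $2d$
between party $1$ and the other $n-1$ qubits, and $2d\le2^{n-1}$.

For the last claim, suppose that all reference observables of some party
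commute. With the reference measurements, $\cB$ then commutes with one of
them. So $\cB$ has an eigenvector $\psi$ of eigenvalue $\beta_Q$ that is a
product between this party and the rest. The vector
$W\psi\in V\otimes\cH'$ is a product across the same bipartition.
Contracting its auxiliary factors with suitable vectors, one on each side,
gives a nonzero product vector in $V$. So $V$ is not genuinely entangled.
\end{proof}

The dimension bound uses Definition~\ref{def:st}(ii) only through
Eq.~(\ref{eq:anti}). It therefore also holds if the measurements are
certified only up to complex conjugation. Theorems~\ref{thm:even},
\ref{thm:odd} and \ref{thm:upper} together prove Eq.~(\ref{eq:main}).

\subsection{Certified maximally nonlocal subspaces}

\begin{cor}
The largest dimension of an $n$-qubit subspace that is maximally nonlocal,
genuinely entangled and self-tested is $(1-o(1))\,2^{n-2}$.
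\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, take $V$
and its certificate from Theorem~\ref{thm:even} or \ref{thm:odd}. Take $N$
from Eq.~(\ref{eq:N}) with $L=\lfloor n/3\rfloor$, built from the
observables $A_0^{(j)}$ and $A_{\pi/2}^{(j)}$. The subspace
$V\cap\ker\pi(N)$ is genuinely entangled because $V$ is. It is an MNS by
the proof of Theorem~\ref{thm:mns}, and it is self-tested by
Lemma~\ref{lem:cert}. Its dimension is at least
$\dim V-(7/8)^{\lfloor n/3\rfloor}2^n$.
\end{proof}

The inequality that reaches its algebraic maximum here differs from the
one that performs the self-test. Both are evaluated with the same
reference measurements.

\section{Conclusions and discussions\label{sec:conclu}}

Beyond the stabilizer formalism, a maximally nonlocal subspace can fill
almost the entire Hilbert space. A self-tested genuinely entangled
subspace can fill asymptotically one quarter of it, and no more. For even
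$n$ this answers the question of Ref.~\cite{MA21} to within one dimension.
Whether $D(n)$ equals $2^{n-2}-1$ or $2^{n-2}$ remains open.

The upper bound relies on the measurements being certified. If only the
state is to be certified, our constructions still apply, but the best
upper bound we know is $2^{n-1}-1$, the largest dimension of any genuinely
entangled subspace \cite{DA}.

The inequality (\ref{eq:bell}) is explicit apart from the size of $t$, for
which we have proved that a threshold exists without estimating it. We
make no claim about noise tolerance, and for odd $n$ the number of settings
in our construction may grow exponentially. Quantitative versions of
Theorem~\ref{thm:twist} would be a natural next step. It would also be
interesting to know how large a genuinely entangled subspace can be if a
single inequality must both self-test it and reach its algebraic maximum
on it.

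\end{document}
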